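\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\ff}{\mathcal F}
\newcommand{\hh}{\mathcal H}
\newcommand{\pp}{\mathcal P}
\newcommand{\cc}{\mathcal C}
\newcommand{\bb}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Intersecting families with any fixed covering number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Frankl's problem asks for the size $c(n,k,t)$ of the largest intersecting family of $k$-subsets of $[n]$ with covering number at least $t$. Exact answers were known only for $t\le5$. We prove exact results for every $t$. For fixed $t$, large $k$ and all $n>2k$, an extremal family consists of boundedly many sets together with all sets through one point that meet them. For $n\ge C(t)k$ it comes from a finite list of constructions depending only on $t$. For $n$ close to $2k$ we give a closed formula for every $t\ge4$. We also find all extremal families for $t=5$ and $n\ge Ck$.
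\end{abstract}
\maketitle

\section{Introduction}

We write $[a,b]$ for the set of integers from $a$ to $b$, $[n]$ for $[1,n]$, and $\binom Xk$ for the collection of $k$-subsets of $X$. A family of sets is \emph{intersecting} if no two of its members are disjoint. A \emph{cover} of $\ff$ is a set meeting all members of $\ff$, and the \emph{covering number} $\tau(\ff)$ is the least size of a cover. Let $c(n,k,t)$ be the maximum size of an intersecting $\ff\subset\binom{[n]}k$ with $\tau(\ff)\ge t$. The families attaining it are called \emph{extremal}. We always assume $n>2k$.

The theorems of Erd\H os, Ko and Rado \cite{EKR} and of Hilton and Milner \cite{HM} state that
$$c(n,k,1)=\binom{n-1}{k-1},\qquad c(n,k,2)=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1 .$$
Let $\ff(\bar x)$ be the family of members of $\ff$ that avoid $x$, and let $\gamma(\ff)=\min_x|\ff(\bar x)|$ be the \emph{diversity} of $\ff$. Frankl \cite{F87} extended the Hilton--Milner theorem to families of given diversity. We need the version due to Kupavskii and Zakharov.

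\begin{thm}[\cite{KZ}]\label{kz}
Let $\ff\subset\binom{[n]}k$ be intersecting and let $u\in\mathbb R$, $3\le u\le k$. If $\gamma(\ff)\ge\binom{n-u-1}{n-k-1}$, then
$|\ff|\le\binom{n-1}{k-1}+\binom{n-u-1}{n-k-1}-\binom{n-u-1}{k-1}$.
\end{thm}

Larger covering numbers have been treated one at a time. Frankl \cite{F78,F80} found $c(n,k,3)$ for $n>n_0(k)$. His construction was shown to be optimal for all $n>2k$ by Kupavskii \cite{Kup} (for $k\ge100$) and by Frankl and Wang \cite{FW3,FW3b}. Frankl, Ota and Tokushige \cite{FOT1} solved the case $t=4$ for $n>n_0(k)$. Frankl and Wang \cite{FW5} solved the case $t=5$ for $k\ge69$ and $n\ge5k^6$. Estimates for large $t$ are given in \cite{FK}.

For large $n$ the problem is governed by $p_s(k)$, the maximum number of $s$-element covers of an intersecting family of $k$-sets with covering number $s$. It is known that $p_s(k)=k^s-\binom s2k^{s-1}+O(k^{s-2})$ for $s\le5$ \cite{FOT3}. Kupavskii \cite{Kup} singles out the determination of $c(n,k,t)$ for larger $t$, and with it of $p_s(k)$, as the main challenge in this direction; see also \cite{FLW}. To our knowledge, no exact formula was available for any $t\ge6$.

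For an intersecting $\hh\subset\binom{[2,n]}k$, let $\cc(\hh)$ consist of $\hh$ and all $k$-subsets of $[n]$ that contain $1$ and cover $\hh$. By inclusion--exclusion,
\begin{equation}\label{ie}
|\cc(\hh)|=|\hh|+\sum_{\G\subset\hh}(-1)^{|\G|}\binom{n-1-|\bigcup\G|}{k-1}.
\end{equation}
Our first result is a Hilton--Milner theorem for every covering number.

\begin{thm}\label{main}
For every $t\ge3$ there are $B$ and $k_0$ such that, for all $k\ge k_0$ and $n>2k$, every extremal family is isomorphic to $\cc(\hh)$, where $\hh$ is intersecting, $\tau(\hh)=t-1$ and $|\hh|\le B$. The number $c(n,k,t)$ is the maximum of \eqref{ie} over such $\hh$.
\end{thm}

Only the Venn diagram of $\hh$ matters in \eqref{ie}. So, for fixed $t$, the number $c(n,k,t)$ can be computed in time polynomial in $k$ and $\log n$. Near $n=2k$ we solve the maximization problem for all $t$ at once. An optimal $\hh$ comes from the affine hyperplanes of $\mathbb F_2^{t-2}$.

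\begin{thm}\label{near}
If $t\ge4$ and $2k+2^{t-1}\le n\le(2+4^{1-t})k$, then
$$c(n,k,t)=\binom{n-1}{k-1}-(2^{t-1}-2)\left(\binom{n-k-1}{k-1}-1\right).$$
Up to isomorphism, the extremal families are exactly the families $\cc(\hh)$ with $\hh$ intersecting, $\tau(\hh)\ge t-1$ and $|\hh|=2^{t-1}-2$.
\end{thm}

When $n/k$ is large, the candidates for $\hh$ can be listed independently of $n$ and $k$. A \emph{template} $\Theta$ of order $s$ consists of non-empty finite families $\pp_1,\dots,\pp_s$, whose members are called \emph{petals}, and an assignment of colours from $[s]$ to some points of the petals. The petals in $\pp_i$ have a common size $a_i\ge0$, have no common point, and contain no point of colour $i$. A set \emph{kills} the index $i$ if it contains a point of colour $i$ or covers $\pp_i$. We require the following.
\begin{itemize}
\item[(T1)] If $i\ne j$ and $P\in\pp_i$, $Q\in\pp_j$ are disjoint, then $P$ has a point of colour $j$ or $Q$ has a point of colour $i$.
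\item[(T2)] Every set $Y$ kills at most $|Y|$ indices.
\end{itemize}
The \emph{weight} of $\Theta$ is $w(\Theta)=\sum a_i$. For large $k$, add new points of each colour $i$ until the colour class $C_i$ has $k-a_i$ points. The \emph{blow-up} of $\Theta$ is
$$\hh(\Theta)=\{C_i\cup P: i\in[s],\ P\in\pp_i\}.$$
Let $w_s$ be the least weight of a template of order $s$; we shall see that $w_s\le\binom s2$. Let $\mathfrak T_s$ be the finite list of isomorphism types of templates of order $s$ and weight $w_s$ with $|\pp_i|\le\binom{a_i+s-1}{s-1}$ for all $i$.

\begin{thm}\label{far}
For every $t\ge3$ there is $C$ such that the following holds for $s=t-1$ and $k\ge C$.
\begin{itemize}
\item[(i)] If $n\ge Ck$, then every extremal family is isomorphic to $\cc(\hh(\Theta))$ for some $\Theta\in\mathfrak T_s$.
\item[(ii)] The set of $\Theta\in\mathfrak T_s$ that give extremal families is the same for all $k\ge C$ and $n\ge Ck^s$.
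\item[(iii)] $p_s(k)$ is a polynomial in $k$ with integer coefficients, beginning with $k^s-w_sk^{s-1}$.
\end{itemize}
\end{thm}

We carry out the finite optimization for $t=5$, which takes the range of \cite{FW5} from $n\ge5k^6$ to $n\ge Ck$ for large $k$. Give colour $1$ to points $\alpha,\alpha'$, colour $2$ to $\beta,\beta'$, colour $3$ to $x,x_1,x_2$, and colour $4$ to $u,u_2,u_3$. Write $ab$ for $\{a,b\}$, and $A\times A'$ for $\{ab:a\in A,\ b\in A'\}$. The template $\Theta_0$ has
$$\pp_1=\{\beta,\beta'\}\times\{x,x_1\},\quad \pp_2=\{x,x_2\}\times\{u,u_2\},\quad \pp_3=\{\{u\},\{u_3\}\},\quad \pp_4=\{\{\alpha\},\{\alpha'\}\}.$$
We get $\Theta_1$ from $\Theta_0$ by changing $\pp_1$ to $\{xx_2,\,x_1\beta,\,x_1\beta'\}$. We get $\Theta_2$ from $\Theta_0$ by changing $\pp_2$ to $\{uu_3,\,u_2x,\,u_2x_2\}$.

\begin{thm}\label{five}
There is $C$ such that for $t=5$, $k\ge C$ and $n\ge Ck$ there are exactly two extremal families up to isomorphism, namely $\cc(\hh(\Theta_1))$ and $\cc(\hh(\Theta_2))$.
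\end{thm}

\noindent\textbf{Remark 1.} For $t\ge6$ and $n\ge Ck$ we reduce the problem to a finite one, but we do not identify the best template. We do not expect a closed formula for all $t$ in this range. Indeed, the probabilistic construction of Frankl, Wang, Yang and Zhang \cite{FWYZ} is, in our language, a blow-up of a template of large order $s$ and weight only $O(s^{3/2}\sqrt{\log s})$.

\smallskip\noindent\textbf{Remark 2.} Passing to a minimal subfamily of $\ff(\bar1)$ is an idea from \cite{Kup}. Families with large disjoint cores, in particular those built from tournaments, go back to \cite{EL,FOT2,FOT3}. The search tree in Lemma~\ref{stab} is a weighted form of the branching argument of Erd\H os and Lov\'asz \cite{EL} and Gy\'arf\'as \cite{Gy}. Lemma~\ref{design} is a perturbed form of Sch\"onheim's bound \cite{Sch} for covering designs, for which affine hyperplanes are a standard tight example.

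\section{Proofs of the theorems}

\subsection{Outline of the approach}
Let $\ff$ be extremal and let $1$ have the largest degree. For $n$ close to $2k$, distinct sets of $\ff(\bar1)$ exclude almost disjoint parts of the star at $1$. The task is then to make $\ff(\bar1)$ as small as possible, and this gives Theorem~\ref{near}.

In general, we first show that $\ff(\bar1)$ is too small to contribute much to $|\ff|$. Hence a minimal $\hh\subset\ff(\bar1)$ with covering number $t-1$ has almost the largest possible number of $(k-1)$-element covers. This forces $\hh$ to have bounded size. For bounded $n/k$ a direct count shows this. For large $n/k$ we use a stability result, Lemma~\ref{stab}, which also produces the template. Finally, a single further set in $\ff(\bar1)$ would cost more than all of $\ff(\bar1)$ brings.

\subsection{Preliminaries}
Put $s=t-1$, $V=[2,n]$, $N=n-1$, $K=k-1$ and $d=n-2k$. For $\hh\subset\binom Vk$, let $f(\hh)$ be the number of covers of $\hh$ in $\binom VK$, and let $\lambda(\hh)=\binom NK-f(\hh)$. Thus $|\cc(\hh)|=|\hh|+f(\hh)$. The number of sets in $\binom VK$ that miss a given $k$-set and contain $j$ given points outside it is
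$$U_j=\binom{N-k-j}{K-j}.$$
This decreases in $j$. We write $U=U_0$.

Call $\hh$ \emph{critical} if $\tau(\hh)=s$ and all proper subfamilies have smaller covering number. Every family with $\tau\ge s$ has a critical subfamily. In a critical family, each $H$ has an $(s-1)$-set $T_H$ that misses $H$ and meets all other members.

If $\ff$ is intersecting, $\tau(\ff)\ge t$, and $1$ has the largest degree, then $\bb=\ff(\bar1)$ satisfies
\begin{equation}\label{basic}
\tau(\bb)\ge s,\qquad |\bb|=\gamma(\ff),\qquad \ff\subset\cc(\bb).
\end{equation}

\begin{lem}\label{adm}
Let $k>s$. If $\hh\subset\binom Vk$ is intersecting, $\tau(\hh)\ge s$ and $|\hh|\le K$, then $\cc(\hh)$ is intersecting and has covering number at least $t$.
\end{lem}
\begin{proof}
The first claim is clear. Let $|T|\le s$. If $1\in T$, then $T$ misses a member of $\hh$. Otherwise pick a point of $H\setminus T$ for each $H\in\hh$, extend these points to a $K$-subset of $V\setminus T$, and add $1$. This member of $\cc(\hh)$ misses $T$.
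\end{proof}

\begin{lem}\label{proj}
If $k\ge4^s$, then $c(n,k,t)>\binom NK-(2^s-1)U$.
\end{lem}
\begin{proof}
Replace each non-zero vector of $\mathbb F_2^s$ by $\lceil k/2^{s-1}\rceil$ points. This uses at most $2k\le N$ points. For each non-zero linear form $\ell$, choose $k$ of the points lying over $\{\ell=1\}$; fewer than $2^{s-1}$ are left out. Any two of these $2^s-1$ sets share more than $k/2-2^s>0$ points. Any $s-1$ vectors lie in the kernel of some $\ell$, so the covering number is at least $s$. Apply Lemma~\ref{adm} and the union bound.
\end{proof}

A set covers $\{C_i\cup P:P\in\pp_i\}$ exactly when it kills $i$, and (T2) is unaffected by the new points. So a blow-up is intersecting by (T1) and has covering number $s$ by (T2).

Conversely, suppose that an intersecting family of $k$-sets with $\tau\ge s$ is split into $s$ non-empty parts, and that the $i$-th part has a non-empty intersection $C_i$. The $C_i$ are disjoint, since $\tau\ge s$. Give colour $i$ to $C_i$ and remove $C_i$ from the sets of the $i$-th part. The result satisfies (T1). It also satisfies (T2), because a set violating (T2), together with one point from each $C_i$ with $i$ not killed, would be a cover of size less than $s$. Thus the family is a blow-up of a template.

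For an example, take disjoint pairs $A_{ij}$ of colour $j$ for $1\le j<i\le s$. Let the petals of $\pp_i$ pick one point from each of $A_{i1},\dots,A_{i,i-1}$. Then (T1) is clear. Every cover of $\pp_i$ contains some $A_{ij}$, and this gives (T2). Hence $w_s\le\binom s2$.

We use two more known results. Bollob\'as \cite{Bol} proved that if $a$-sets $A_i$ and $b$-sets $B_i$ satisfy $A_i\cap B_j=\emptyset$ exactly when $i=j$, then there are at most $\binom{a+b}a$ indices. The second is the junta theorem of Dinur and Friedgut.

\begin{thm}[\cite{DF}]\label{df}
For every $r\ge2$ there are $j$ and $b$ with the following property. If $k>j$, $n\ge2k+j$ and $\ff\subset\binom{[n]}k$ is intersecting, then there are a set $J$ with $|J|\le j$ and an intersecting family $\mathcal J$ of non-empty subsets of $J$ such that $F\cap J\in\mathcal J$ for all but at most $b\binom{n-r}{k-r}$ sets $F\in\ff$.
\end{thm}

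\subsection{The case of $n$ close to $2k$}

\begin{lem}\label{design}
Let $r\ge0$, let $\G$ be a family of subsets of $V$ with $\tau(\G)>r$, and let $\mu$ be a probability measure on $V$.
\begin{itemize}
\item[(a)] If $\mu(G)>\frac12$ for all $G\in\G$, then $|\G|\ge2^{r+1}-1$.
\item[(b)] If $\mu(G)\ge\frac12-\varepsilon$ for all $G\in\G$, where $0\le\varepsilon\le2^{-r-4}$, then $|\G|\ge2^{r+1}-2$.
\end{itemize}
\end{lem}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Note that $\tau(\G(\bar x))>r-1$ for every $x$. In (a), some $x$ lies in more than half of the sets, so $|\G|>2|\G(\bar x)|\ge2(2^r-1)$.

In (b), suppose that $g=|\G|\le2^{r+1}-3$. By Carath\'eodory's theorem we may assume that $\mu$ is supported on at most $g+1$ points, without changing any $\mu(G)$. By induction, $|\G(\bar x)|\ge2^r-2$ for every $x$. On the other hand,
$$\sum_x\mu(x)|\G(\bar x)|\le g\left(\tfrac12+\varepsilon\right)\le2^r-\tfrac32+\tfrac18 .$$
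So the points with $|\G(\bar x)|=2^r-2$ have total measure at least $3/8$, and one of them satisfies $\mu(x)>2^{-r-3}\ge2\varepsilon$. After conditioning $\mu$ on $V\setminus\{x\}$, all members of $\G(\bar x)$ have measure greater than $1/2$. Now (a) gives $|\G(\bar x)|\ge2^r-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{near}]
Put $r=s-1\ge2$ and $m=2^s-2$. We have $2^s\le d\le k/4^s$, so $k\ge8^s$. Since
$$\frac{k-d}N\ge\frac12-\frac{3d}{4k}\ge\frac12-2^{-r-4},$$
Lemma~\ref{design}(b) shows that a family of subsets of $V$ of size at least $k-d$ with covering number at least $s$ has at least $m$ members.

Let $\hh\subset\binom Vk$ have exactly $m$ members and $\tau(\hh)\ge s$. If two members satisfied $|H\setminus H'|\le d$, we could replace them by their intersection, contradicting the previous paragraph. So $|H\cup H'|>k+d=N-K$, and no $K$-set misses two members. Hence
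\begin{equation}\label{exact}
|\hh|+f(\hh)=\binom NK-m(U-1).
\end{equation}

We now construct an intersecting family of this kind. Replace each vector of $\mathbb F_2^r$ by $\lceil K/2^{r-1}\rceil$ ordinary points, and add a special point $z_\ell$ for each non-zero linear form $\ell$. This uses fewer than $2k+2^s-1\le N$ points. For $c\in\mathbb F_2$, let $H_{\ell,c}$ consist of $z_\ell$ and $K$ ordinary points lying over $\{\ell=c\}$. Two sets with the same $\ell$ share $z_\ell$. Two sets with different forms share more than $K/2-2^r>0$ ordinary points.

Let $T$ have at most $r$ points, $j$ of them special. If $T$ has no ordinary points, it meets at most $2r<m$ of the sets. Otherwise its ordinary points lie over an affine subspace of dimension at most $r-j-1$. At least $2^{j+1}-1>j$ non-zero forms are constant on this subspace, so one of them has $z_\ell\notin T$. Then $T$ misses $H_{\ell,0}$ or $H_{\ell,1}$. Thus the covering number is at least $s$, and Lemma~\ref{adm} and \eqref{exact} give the lower bound.

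For the upper bound, take $\ff$ and $\bb$ as in \eqref{basic}. Then $|\bb|\ge m$, and by \eqref{exact} it suffices to show that $|\bb|>m$ implies $|\ff|\le\binom NK-mU$. Note that $U=\binom{k+d-1}d\ge2(n-k)$. At most $\binom{N-k-1}K\le\frac dkU$ sets in $\binom VK$ miss two given distinct $k$-sets. So if $m<|\bb|<n-k$, then any $m+1$ members of $\bb$ show that
$$\lambda(\bb)\ge(m+1)U-\binom{m+1}2\frac dkU\ge\left(m+\tfrac12\right)U\ge mU+|\bb|,$$
as required. If $|\bb|\ge n-k$, then Theorem~\ref{kz} with $u=k-1$ gives
$$|\ff|\le\binom NK+n-k-\frac{k+d}{d+1}\,U<\binom NK-mU.\qedhere$$
\end{proof}

\subsection{Counting the covers of a blow-up}\label{count}
In this subsection and the next, $k$ and $N/k$ exceed a sufficiently large constant. Put
$$M=\min\{\lfloor k/2\rfloor,\lfloor N/k\rfloor\},\qquad W=\binom{N-k-sM}{K-s},\qquad D=\sum_{j_1,\dots,j_s\in[k]}\binom{N-j_1-\dots-j_s}{K-s}.$$
Clearly $D\ge M^sW$. Also, $D$ is the value of $f$ on $s$ disjoint $k$-sets: order each set, and sort the covers by their first point in each.

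Fix a finite collection of templates of order $s$. Add to it the system with all $\pp_i=\{\emptyset\}$, whose blow-up consists of $s$ disjoint sets. (It violates (T1), which is not used here.) Implied constants depend only on this collection. There are constants $L,z$ and disjoint sets $Z,G_1,\dots,G_s\subset V$, with $|Z|=z$ and $|G_i|=k-L$, such that each blow-up can be placed with all petals inside $Z$ and with $C_i\setminus Z=G_i$.

For $Y\subset Z$, let $\kappa(Y)$ be the number of indices that $Y$ kills. For $l\in[s]$ and $l\le y\le z$, let $b_{y,l}(\Theta)$ be the number of $Y\in\binom Zy$ with $\kappa(Y)\ge l$. It does not depend on $n$ or $k$. Let $v_{y,l}$ be the number of $(K-y)$-subsets of $V\setminus Z$ that meet each of $G_1,\dots,G_{s-l}$ and miss $G_{s-l+1}$.

A set $X$ with $X\cap Z=Y$ is a cover exactly when it meets $G_i$ for each $i$ not killed by $Y$. Since $\kappa(Y)\le|Y|$, telescoping gives
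\begin{equation}\label{exp}
f(\hh(\Theta))=f_0+\sum_{y,l}b_{y,l}(\Theta)\,v_{y,l},
\end{equation}
where $f_0$ counts the $K$-sets that meet all $G_i$ and is independent of $\Theta$. We claim that, up to constant factors,
\begin{equation}\label{v}
v_{y,l}\asymp M^{s-l}(k/N)^{y-l}\,W.
\end{equation}
Put $N'=N-z-k+L$ and $R=K-y-s+l$. Then
$$v_{y,l}=\sum_{j_1,\dots,j_{s-l}\in[k-L]}\binom{N'-j_1-\dots-j_{s-l}}R.$$
The ratio $\binom{N'-j}R/\binom{N'}R$ is at most $e^{-jk/(2N)}$, and for $j\le sM$ it is at least $e^{-4s}$. Hence $v_{y,l}\asymp M^{s-l}\binom{N'}R$. Changing the upper entry by $O(M)$ affects such a binomial coefficient by a bounded factor, and lowering the bottom entry by one multiplies it by $\asymp k/N$. This proves \eqref{v}. Note also that $v_{y,l}\ge k$ and $U_s=O(W)$.

A single point kills an index only through its colour, so $b_{1,1}(\Theta)=sL-w(\Theta)$. As $k/N\le1/M$, formulas \eqref{exp} and \eqref{v} give
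\begin{equation}\label{first}
f(\hh(\Theta))=D-\big(w(\Theta)+O(1/M)\big)v_{1,1},\qquad v_{1,1}\asymp M^{s-1}W.
\end{equation}
Applying this and Lemma~\ref{adm} to one fixed template, we obtain $A_0=A_0(s)$ with
\begin{equation}\label{lower}
c(n,k,t)\ge D-A_0M^{s-1}W\ge\tfrac12M^sW.
\end{equation}

\subsection{Families with almost the maximum number of covers}

\begin{lem}\label{stab}
Fix $A\ge1$, and let $k$ and $N/k$ be large in terms of $s$ and $A$. Suppose that $\hh\subset\binom Vk$ is intersecting and critical, and that $f(\hh)\ge D-AM^{s-1}W$. Then $\hh$ is the blow-up of a template of order $s$ with $a_i\le3^sA$ and $|\pp_i|\le\binom{a_i+s-1}{s-1}$ for all $i$.
\end{lem}
\begin{proof}
We classify covers by a rooted tree of depth $s$. A node at depth $i$ carries $i$ \emph{chosen} points and a set $E$ of \emph{excluded} points; the root carries none. If $i<s$, we name a set $H\in\hh$ that avoids the chosen points, and order $H\setminus E$ as $h_1,\dots,h_{k-e}$, where $e=|H\cap E|$. The $j$-th child additionally chooses $h_j$ and excludes $h_1,\dots,h_{j-1}$. We are free to select the named sets and the orders.

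Every cover contains the chosen points and avoids the excluded points of exactly one leaf. A leaf with index vector $(j_1,\dots,j_s)$ is compatible in this way with $\binom{N-j_1-\dots-j_s}{K-s}$ sets of size $K$. So $D-f(\hh)$ is the sum of these numbers over the vectors of $[k]^s$ absent from the tree, plus the number of non-covers compatible with a leaf. Call a node \emph{early} if all its indices are at most $M$. We use two kinds of contributions to $D-f(\hh)$.
\begin{itemize}
\item[(1)] An early node at depth $i<s$ contributes at least $eM^{s-i-1}W$. Indeed, its extensions with $j_{i+1}>k-e$ and all later indices at most $M$ are absent.
\item[(2)] An early leaf whose chosen points miss some $H\in\hh$ contributes at least $W$, from the compatible sets that miss $H$.
\end{itemize}
Different nodes at the same depth contribute separately.

\emph{Step 1: almost disjoint members.} Let $\delta=1/(10s)$. We find $H_1,\dots,H_s\in\hh$ such that each has at most $\delta k$ points in the union of the preceding ones. Suppose that $H_1,\dots,H_i$ have been found, $1\le i<s$, but every member of $\hh$ has more than $\delta k$ points in their union. This union is partitioned by the sets $S_l=H_l\setminus(H_1\cup\dots\cup H_{l-1})$, each of size at least $M$.

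At the early nodes of the first $i$ levels, name $H_i,H_{i-1},\dots,H_1$ in this order. In $H_l$, list $S_l$ first, in a uniformly random order, independently for different $l$. This is allowed because $S_l$ misses $H_1,\dots,H_{l-1}$. At depth $i$, name a set that depends only on the chosen points.

Fix an index vector in $(M/2,M]^i$ and condition on its chosen points. Each other point of $S_1\cup\dots\cup S_i$ is excluded with probability at least $M/(4k)$. So the expectation of $e$ at this node is at least $\delta M/4$. By (1), $D-f(\hh)\ge2^{-s-1}\delta M^sW$, which is impossible for large $M$.

Thus $H_1,\dots,H_s$ exist. Their private parts $Q_i=H_i\setminus\bigcup_{l\ne i}H_l$ have at least $0.9k$ points each.

\emph{Step 2: the cores.} Fix $i$. Let $T$ consist of one uniformly random point from each $Q_l$, $l\ne i$, chosen independently. Call $x\in H_i$ \emph{bad} if $T\cup\{x\}$ fails to cover $\hh$ with probability at least $3^{-s}$. Let $b$ be the number of bad points.

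At the early nodes, name the sets $H_l$ with $l\ne i$ first, listing $Q_l$ first in a uniformly random order. Name $H_i$ last, listing the bad points first. At each early node of depth $s-1$ the chosen points are distributed as $T$. By (2),
$$D-f(\hh)\ge3^{-s}\min\{b,M\}\,M^{s-1}W.$$
As $M$ is large, $b\le3^sA$. Let $C_i'$ be the set of points of $H_i$ that are not bad.

We claim that every $H\in\hh$ contains some $C_i'$. Suppose not. Then for each $i$ there is $x\in C_i'\setminus H$, so the corresponding $T$ misses $H$ with probability less than $3^{-s}$. Hence for each $i$ there is $l\ne i$ with $|H\cap Q_l|>\frac23|Q_l|$. This gives two different such $l$, so $|H|>1.2k$, a contradiction.

Assign each member of $\hh$ to an $i$ such that it contains $C_i'$, with $H_i$ assigned to $i$. The intersection $C_i$ of the $i$-th part contains $C'_i$. As noted in the preliminaries, $\hh$ is therefore a blow-up of a template with $a_i\le3^sA$. Finally, the pairs $(H\setminus C_i,T_H)$, with $H$ in the $i$-th part, satisfy the condition of Bollob\'as' theorem. This bounds $|\pp_i|$.
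\end{proof}

\subsection{Proof of Theorems~\ref{main} and~\ref{far}}

\begin{lem}\label{div}
Fix $L\ge0$. If $k$ is large in terms of $t$ and $L$, and $n>2k$, then every extremal family $\ff$ satisfies $\gamma(\ff)<U_L$.
\end{lem}
\begin{proof}
Put $\Lambda=2^s+1$ and $\varepsilon=1/(10\Lambda)$.

\emph{The case $n\ge\varepsilon k^2$.} Here $M\asymp k$, $W\asymp\binom n{k-t}$ and $U_L\asymp\binom n{k-L-1}$. Apply Theorem~\ref{df} with $r=\max\{L+2,t\}$. If $\mathcal J$ contains a singleton, then all members of $\mathcal J$ contain that point. In this case $\gamma(\ff)\le b\binom{n-r}{k-r}<U_L$.

Otherwise all members of $\mathcal J$ contain a pair. Any set of fewer than $t$ points misses some member of $\ff$, and all sets of $\ff$ meet that member. Using this $t-2$ times, we see that a pair lies in at most $k^{t-2}\binom{n-t}{k-t}$ sets of $\ff$. So $|\ff|=O\big(k^{t-2}\binom n{k-t}\big)$, contradicting \eqref{lower}.

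\emph{The case $n<\varepsilon k^2$.} Put $\nu=n-k-1$, so that $U_L=\binom{\nu-L}d$. It suffices to find a real $j$ with $0\le j\le k-3$ such that
\begin{equation}\label{j}
\binom{\nu+j}\nu\le U_L\qquad\text{and}\qquad\frac1U\binom{\nu+j}{k-1}=\prod_{i=d+1}^\nu\Big(1+\frac ji\Big)\ge\Lambda.
\end{equation}
Indeed, if $\gamma(\ff)\ge U_L$, then Theorem~\ref{kz} with $u=k-j$ gives $|\ff|\le\binom NK-2^sU$, contradicting Lemma~\ref{proj}.

If $d\le\sqrt k$, take $j=1/2$. Then $\binom{\nu+j}\nu\le2\sqrt\nu\le\nu-L\le U_L$. The product in \eqref{j} is at least $\frac12\ln(\sqrt k/2)\ge\Lambda$.

If $d>\sqrt k$, take $j=\lceil\Lambda\nu/K\rceil\le2\Lambda\nu/k$. The product is at least $(1+j/\nu)^K\ge\Lambda$. We have $j\le4\Lambda$ if $d\le k$, and $j\le k/5$ always. So $3j\le\min\{d,K-L\}$. Since $\nu/j\ge k/(2\Lambda)$ is large,
$$U_L\ge\binom{\nu-L}{3j}\ge\Big(\frac\nu{6j}\Big)^{3j}\ge\Big(\frac{2e\nu}j\Big)^j\ge\binom{\nu+j}\nu.\qedhere$$
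\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\ff$ be extremal, take $\bb$ as in \eqref{basic}, and let $\hh\subset\bb$ be critical. We have $|\ff|\le|\bb|+f(\hh)$, so Lemma~\ref{div} with $L=s$ gives
\begin{equation}\label{close}
f(\hh)\ge c(n,k,t)-U_s.
\end{equation}
By \eqref{lower} and $U_s=O(W)$, there is $C_1=C_1(s)$ such that Lemma~\ref{stab} applies to $\hh$, with $A$ depending only on $s$, whenever $n\ge C_1k$. In that range $|\hh|$ is bounded in terms of $s$.

Let $n<C_1k$. By \eqref{close} and Lemma~\ref{proj}, $\lambda(\hh)\le2^sU$. For each $H\in\hh$ there are $U_{s-1}\ge(2C_1)^{1-s}U$ sets in $\binom VK$ that contain $T_H$ and miss $H$. These sets miss no other member of $\hh$, so none is counted twice. Hence $|\hh|\le2^s(2C_1)^{s-1}$.

In both cases $|\hh|\le B$ for some $B=B(s)$. Suppose that there is $F\in\bb\setminus\hh$. Choosing a point of $H\setminus F$ for each $H\in\hh$, we see that at least $U_B$ sets in $\binom VK$ cover $\hh$ and miss $F$. Lemma~\ref{div} with $L=B$ now gives
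$$|\ff|\le|\bb|+f(\hh)-U_B<|\cc(\hh)|,$$
which contradicts Lemma~\ref{adm}. So $\bb=\hh$, and $\ff=\cc(\hh)$ by extremality. The last assertion of the theorem follows from Lemma~\ref{adm}.
\end{proof}

The proof also shows that the family $\hh$ in Theorem~\ref{main} is critical.

\begin{proof}[Proof of Theorem~\ref{far}]
We have just seen that for $n\ge C_1k$ an extremal family is $\cc(\hh(\Theta))$, where $\Theta$ belongs to the finite collection given by Lemma~\ref{stab}. Add a template of weight $w_s$ to the collection and apply Subsection~\ref{count}. The sizes $|\hh(\Theta)|$ are bounded and $v_{1,1}\ge k$. So \eqref{first} forces $w(\Theta)=w_s$ once $C$ is large. This proves (i).

For (ii), let $n\ge Ck^s$, so that $M\asymp k$. Order the pairs $(y,l)$ first by $y-l$ and then by $l$. By \eqref{v}, each $v_{y,l}$ exceeds all later ones by a factor $\Omega(C)$. By \eqref{exp}, the sizes of the families $\cc(\hh(\Theta))$ are therefore ordered lexicographically by the vectors $(b_{y,l}(\Theta))$, with ties broken by $|\hh(\Theta)|$. This order does not depend on $n$ or $k$.

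For (iii), fix a large $k$ and a family $\hh$ attaining $p_s(k)$, which we may take to be critical. As $N\to\infty$, the ratio $f(\hh)/W$ tends to the number of $s$-element covers of $\hh$. The same holds for the blow-up used in \eqref{lower}. Hence $f(\hh)\ge D-(A_0+1)M^{s-1}W$ for large $N$. By Lemma~\ref{stab}, $\hh$ is the blow-up of one of finitely many templates, and this list does not depend on $k$. The number of $s$-element covers of $\hh(\Theta)$ is
$$\sum_{Y\subset Z:\ \kappa(Y)=|Y|}(k-L)^{s-|Y|}=k^s-w(\Theta)k^{s-1}+\cdots,$$
a polynomial with integer coefficients. For large $k$, the maximum of finitely many polynomials is always attained by the same one. Comparison with a template of weight $w_s$ gives the second coefficient.
\end{proof}

\subsection{The case $t=5$}
Now $s=4$. Let $g_i$ be the number of two-element covers of $\pp_i$, and put
$$\sigma(\Theta)=\sum_i(2g_i-a_i^2).$$
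Such a cover lies in the union of the petals of $\pp_i$. By (T2), it does not contain two different colours. The first assertion of the next lemma is the case $s=4$ of the result of \cite{FOT3} quoted in the introduction.

\begin{lem}\label{class}
Every template of order $4$ has weight at least $6$. If the weight is $6$, then $\sigma\le2$. If moreover $\sigma=2$, then the indices can be renumbered so that the following holds. The families $\pp_3$ and $\pp_4$ each consist of two singletons, of colours $4$ and $1$ respectively. For $i=1,2$, the family $\pp_i$ has one of the following forms, and at most one of them has form \textup{(b)}.
\begin{itemize}
\item[(a)] $A\times A'$, where $A$ and $A'$ are pairs of colours $i+1$ and $i+2$.
\item[(b)] $\{A'\}\cup(A\times\{z\})$, where $A$ has colour $i+1$ and $|A|\ge2$, the pair $A'$ has colour $i+2$ and covers $\pp_{i+1}$, and $z\notin A'$ has colour $i+2$.
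\end{itemize}
\end{lem}
\begin{proof}
Assume that the weight is at most $6$, and let $S_i=\bigcup\pp_i$. For $j\ne i$, write $i\to j$ if every petal of $\pp_i$ kills $j$. By (T1), if $j\not\to i$, then colour $j$ occurs in $S_i$. Let $o_i$ count the $j\neq i$ with $i\to j$, and let $c_i$ count the $j\ne i$ with $j\not\to i$. Then $\sum(o_i+c_i)=12$ and $o_i\le a_i$. If $o_i=a_i$, then every petal of $\pp_i$ kills exactly the out-neighbours of $i$, so $c_i\le a_i$.

Hence $o_i+c_i\le2a_i$, unless $(a_i,o_i,c_i)=(1,0,3)$. In that case $S_i$ kills all four indices, so $|S_i|\ge4$. Each $j\ne i$ has a petal without colour $i$, and this petal contains all points of $S_i$ not of colour $j$. This gives $\sum_{j\ne i}a_j\ge2|S_i|\ge8$, which is impossible. So the weight is exactly $6$, and $o_i+c_i=2a_i$ for all $i$. Thus either $o_i=c_i=a_i$, or $(a_i,o_i,c_i)$ is $(1,0,2)$ or $(2,1,3)$. In the last two cases we call $i$ \emph{irregular}.

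Call a pair of indices \emph{free} if it carries no arrow. If $\{i,j\}$ is free, then some petal of $\pp_i$ has colour $j$ and kills $o_i+1$ indices, so $i$ is irregular. Each irregular index lies in exactly two free pairs.

\emph{No irregular index has $a_i=1$.} Suppose that $i$ does. Let $\{i,j\}$ and $\{i,j'\}$ be free, and let $l$ be the fourth index. Take $P\in\pp_j$ containing the colour of the other free partner of $j$. It kills $|P|$ indices, which include neither $i$ nor $j$. It contains all points of $S_i$ not of colour $j$. If $S_i$ had only one point of colour $j$, adding it to $P$ would violate (T2). So $S_i$ has two points of colour $j$, and likewise two of colour $j'$. Then $P$ is a pair of colour $j'$, and it must cover $\pp_l$. By symmetry, a pair of colour $j$ also covers $\pp_l$. So $a_j,a_{j'},a_l\ge2$, and the weight exceeds $6$.

Consequently, if there is an irregular index, then there are at least three, and the $a_i$ are $2,2,2,0$.

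\emph{We have $g_i\le a_i$ when $a_i\le2$.} This is clear for $a_i\le1$. A graph with covering number $2$ and at least three minimum covers is a triangle, a path with three edges, or two disjoint edges. In the first two cases some petal kills $i$. Then $o_i\le1$ and $c_i=3$, so some two-element cover has two colours, which is impossible.

In the third case, $c_i\ge2$ forces one edge to have two colours and the other to be uncoloured. So $o_i=c_i=2$, and the uncoloured edge covers $\pp_l$ for both out-neighbours $l$ of $i$. For these, $a_l\ge2$, because $a_l=1$ would require $c_l=1$. Also no $a_j$ is zero, since colour $j$ would then occur in every petal of $\pp_i$. Again the weight exceeds $6$.

In particular, the sizes $2,2,2,0$ give $\sigma\le0$. In all other cases the arrows form a tournament with out-degrees $a_i$. These are $(0,1,2,3)$, $(1,1,1,3)$ or $(1,1,2,2)$, and every petal of $\pp_i$ kills exactly the out-neighbours of $i$. If $a_i=1$, then all of $S_i$ has the colour of the out-neighbour of $i$.

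All points are coloured. Indeed, by (T2), an uncoloured point of a petal of $\pp_i$ is needed to cover $\pp_l$ for some out-neighbour $l$, so it lies in $S_l$. Repeating this gives a directed cycle of indices with $a_l\ge2$, whereas there are at most two such indices. So every two-element cover is monochromatic.

\emph{The case $a_i=3$.} Every $P\in\pp_i$ has a disjoint $P'\in\pp_i$, and
$$g_i\le\sum_l|P\cap C_l|\,|P'\cap C_l|.$$
The sum is $3$ if either petal has three colours. Note that a petal of $\pp_i$ lacking a colour $l$ with $a_l=1$ contains $S_l$.

For the sizes $(1,1,1,3)$, the other indices form a directed triangle. A petal lacking colour $l$ consists of $S_l$ and a point with the colour of the in-neighbour of $l$ in the triangle. Two disjoint petals of this kind lack different colours and give the sum $2$. So $g_i\le3$ and $\sigma\le0$.

For the sizes $(0,1,2,3)$, name the indices by their sizes, and take $P$ containing colour $2$. It also contains colour $0$. If it lacks colour $1$, then it consists of $S_1$, which has colour $0$, and one point of colour $2$. Then $P'$ contains colour $1$, and the sum is at most $4$. So $g_i\le4$ and $\sigma\le0$.

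\emph{The sizes $(1,1,2,2)$.} Here $\sigma\le2$, with equality only if $g_i=a_i$ for all $i$. Assume equality. The tournament is unique up to renumbering: $1\to2,3$; $2\to3,4$; $3\to4$; $4\to1$. The description of $\pp_3$ and $\pp_4$ follows.

Let $i\in\{1,2\}$. No point of colour $i+1$ lies in $S_{i+2}$. So each petal of $\pp_i$ either has both colours $i+1$ and $i+2$, or is a pair of colour $i+2$ covering $\pp_{i+1}$. The first kind occurs, since $i+1\not\to i$. If only the first kind occurs, then $\pp_i$ is a bipartite graph whose sides are its two covers of size two. A missing edge would give a two-coloured cover, so we have form (a).

Otherwise both two-element covers have colour $i+2$. They contain the point $z$ of colour $i+2$ of any petal of the first kind. Their other points form the only petal $A'$ that avoids $z$, and $A'$ covers $\pp_{i+1}$. For $i=1$ this shows that $\pp_2$ has a cover of colour $3$, so $\pp_2$ has form (a). For either $i$, the pair $A'$ is then the only two-element cover of $\pp_{i+1}$ of colour $i+2$. Hence all other petals of $\pp_i$ are of the first kind and form $A\times\{z\}$. Finally $|A|\ge2$, as there is no two-coloured cover of size two.
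\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
Consider any system of the shape described in Lemma~\ref{class}. Its \emph{blocks} are $S_3$, $S_4$, the sets $A,A'$ in form (a), and the set $A$ in form (b). The system satisfies (T1).

It satisfies (T2) if and only if no two of these blocks coincide. A repeated block, together with a point of $A'$ if it comes from form (b), kills too many indices. Conversely, each cover of $\pp_i$ contains a block of $\pp_i$ or, in form (b), the point $z$ and a point of $A'$. Each colour is used by at most two of the families, and two different such sets of one colour have at least three points together. So a set that covers $j$ of the families has at least $j$ more points than colours, which gives (T2). In particular, $\Theta_0,\Theta_1,\Theta_2$ are templates of weight $6$ with $\sigma=2$.

Let $\cc(\hh(\Theta))$ be extremal. By Theorem~\ref{far} and Lemma~\ref{class}, $w(\Theta)=6$. We first show that $\sigma(\Theta)=2$. In the notation of Subsection~\ref{count}, colour $i$ has $L-a_i$ points in $Z$. So, among templates of weight $6$,
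$$b_{2,1}+b_{2,2}=\sum_{Y\in\binom Z2}\kappa(Y)=\mathrm{const}+\sigma/2.$$
Also, $b_{2,1}$ is at least the number of pairs containing a coloured point. That number is the same for all these templates, and $\Theta_1$ attains it. We have $v_{2,2}\ge v_{2,1}$ by definition, and $v_{y,l}=O(v_{2,2}/M)$ for $y\ge3$ by \eqref{v}. So if $\sigma(\Theta)<2$, then \eqref{exp} gives
$$f(\hh(\Theta_1))-f(\hh(\Theta))\ge(1-O(1/M))\,v_{2,2}\ge k/2,$$
contradicting extremality. Thus $\Theta$ has the shape in Lemma~\ref{class}.

In form (b) we have $|A|=2$. Otherwise we could delete a petal while keeping the blocks distinct, and $\hh(\Theta)$ would not be critical.

Next, suppose that blocks $\{a,a'\}$ of $\pp_i$ and $\{b,b'\}$ of $\pp_j$ have the same colour and are disjoint. Replace $a$ by $b$ in the petals of $\pp_i$, keeping the colour classes. This gives another template with equally many petals. Sets containing both or neither of $a,b$ are unaffected. Let $R$ be a $(K-1)$-set avoiding $a$ and $b$. If one of $R\cup\{a\}$ and $R\cup\{b\}$ was a cover, then $R\cup\{b\}$ is a cover now. If both were covers, both remain covers.

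There is also a strict gain. Let $R$ consist of $a',b'$, one further point, and points outside $\bigcup\hh(\Theta)$. Take the further point in $S_3$ if the blocks have colour $3$, and in $S_4$ if they have colour $4$. Then neither set was a cover before, and $R\cup\{b\}$ is one now. This contradicts extremality. So blocks of the same colour share exactly one point, and $\Theta$ is one of $\Theta_0,\Theta_1,\Theta_2$.

To compare these three, let $X\subset V$ contain each point independently with probability $p$. Put $q=1-p$ and $\eta=q^{k-2}$. The classes $C_1$ and $C_2$ are each missed with probability $\eta$, and $C_3$ and $C_4$ with probability $q\eta$.

Passing from $\Theta_0$ to $\Theta_1$ affects only the sets that miss $C_1$. The covers gained contain $x_1,x_2$, avoid $x$, and do not contain both $\beta$ and $\beta'$. The covers lost contain $\beta,\beta'$ and avoid $x,x_2$. Requiring that the indices $2,3,4$ are killed, we obtain the respective probabilities
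$$\eta p^2q\big[(1-\eta-p^2)(1-q\eta)+\eta p^2\big]\quad\text{and}\quad\eta p^2\big[(q^2-q\eta)(1-q\eta)+q\eta p^2\big].$$
Passing from $\Theta_0$ to $\Theta_2$ affects only the sets that miss $C_2$. The covers gained contain $u_2,u_3$, avoid $u$, and do not contain both $x$ and $x_2$. The covers lost contain $x,x_2$ and avoid $u,u_3$. The probabilities are
$$\eta p^2q\big[(1-\eta)(1-q\eta-p^2)+q\eta p^2\big]\quad\text{and}\quad\eta p^2\big[(q^2-q\eta)(1-q\eta)+q\eta p^2\big].$$
In both cases the net gain is $p^3q^k(1-q^{k-1})$. This is an identity in $p$, so we may compare the coefficients of $p^Kq^{N-K}$. For $i=1,2$ we get
$$f(\hh(\Theta_i))-f(\hh(\Theta_0))=\binom{N-k-3}{K-3}-\binom{N-2k-2}{K-3}>1.$$
The blow-up of $\Theta_0$ has $12$ sets, and the other two have $11$. So exactly $\Theta_1$ and $\Theta_2$ give extremal families.

These two families are not isomorphic. An isomorphism would fix the point $1$, which alone has the largest degree, and would preserve the partition of the blow-up into four parts. The intersection of the part with three sets meets a member of a part with two sets for $\Theta_1$, but not for $\Theta_2$.
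\end{proof}

\end{document}
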